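\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Coherence Length of Directional Soliton Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Envelope solitons that travel obliquely to their carrier wave are exact solutions of the (2D+1) hyperbolic nonlinear Schr\"odinger equation (NLSE) and have been observed on deep water. We determine how far such a beam stays coherent when it is perturbed along its length. We prove that it is unstable at every admissible angle and every nonzero transverse wavenumber, and we count the unstable modes exactly. Earlier analysis covered long and asymptotically short perturbations, with only numerical evidence in between. We also obtain the short-wave growth rate with explicit constants, correcting the published prefactors. For the nonlinear equation and any period along the beam, we prove that the coherence length is asymptotically proportional to the logarithm of the inverse perturbation size, and we identify the constant. The proofs rest on an exact determinant identity and on a bound for the scattering phases of the soliton.
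\end{abstract}

\section*{Introduction}

Wave groups on the ocean extend in two horizontal directions. The simplest model that retains both, together with dispersion and nonlinearity, is the hyperbolic NLSE \cite{Z68}. Each of its uni-directional solutions has oblique counterparts for slant angles $|\vartheta|<\vartheta_c=\arcsin(1/\sqrt3)\approx35.26^\circ$ \cite{SY78}. Chabchoub \emph{et al.} \cite{C19} generated such short-crested soliton and breather beams in a basin and found that they kept their coherence over about 30~m. Solitons with a shaped transverse profile have since been studied experimentally as well \cite{N26}. The theory in \cite{C19} describes beams that are perfectly uniform along their length. It leaves open how far an imperfect beam travels, and whether some choice of angle and lateral scale makes it permanent.

This is a question of transverse stability. Zakharov and Rubenchik \cite{ZR74} found an instability at small transverse wavenumber $\rho$. Short perturbations were at first expected to be stable \cite{AS79}, and a cutoff near $\rho=1$, in soliton units, was long discussed \cite{P01}. Deconinck, Pelinovsky and Carter \cite{DPC06} analysed the bifurcation at $\rho=1$ and found oscillatory instabilities beyond it numerically. Following formal work on an equivalent optical problem \cite{ABSK12}, Pelinovsky \emph{et al.} \cite{P14} obtained two exponentially weak instabilities for sufficiently large $\rho$. To our knowledge, no proof covers the range in between. There the continuous spectrum fills the whole neutral axis and the energy has infinitely many directions of each sign. The usual index theorems do not apply, and numerical curves cannot exclude isolated wavenumbers at which a tiny growth rate vanishes.

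In this study we settle the problem for all $\rho$ and deduce a sharp law for the coherence length of the nonlinear beam. The work is analytical and concerns the NLSE; no experiments or simulations are reported.

\section*{Results}

Consider a beam of amplitude $a$ and slant angle $|\vartheta|<\vartheta_c$ on a carrier of wavenumber $k$ travelling along $x$. In coordinates adapted to the beam (see Methods), with $Z=k^3a^2x/2$, the NLSE is
\begin{equation}\label{nls}
iq_Z+q_{XX}-q_{YY}+2|q|^2q=0,
\end{equation}
and the slanted soliton is $q=e^{iZ}\sech X$. We write $q=e^{iZ}(\sech X+w)$ and linearize, taking
\begin{equation}\label{mode}
w=u(X)e^{i(\rho Y-\Omega Z)}+\overline{v(X)e^{i(\rho Y-\Omega Z)}}.
\end{equation}
With $f=(u,v)^T$ and $s=\sech^2X$, this gives $H_\rho f=\Omega f$ in $L^2(\mathbb R)^2$, where
\begin{equation}\label{H}
H_\rho=\Sigma(L-\rho^2),\quad L=-\partial_X^2+1-sB,\quad
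\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B=\begin{pmatrix}4&2\\2&4\end{pmatrix}.
\end{equation}
An eigenvalue is unstable if $\Im\Omega>0$. The index $j=0$ labels modes that are even in $X$ (necking), and $j=1$ labels odd modes (snaking). Let $N_j(\rho)$ be the number of unstable eigenvalues of parity $j$, counted with algebraic multiplicity, and let $\sigma(\rho)$ be the largest value of $\Im\Omega$.

\begin{theorem}\label{t1}
There is a number $\rho_*\in(0,1)$ such that
\[
(N_0,N_1)=
\begin{cases}
(0,1), & 0<\rho\le\rho_*,\\
(2,1), & \rho_*<\rho\le1,\\
(2,2), & \rho>1.
\end{cases}
\]
In particular, $\sigma(\rho)>0$ for every $\rho>0$. For no $\rho>0$ is an eigenvalue embedded in the continuous spectrum.
\end{theorem}

The main new case is the whole half-line $\rho>1$. The count agrees with the computations of \cite{DPC06}, which place $\rho_*$ near $0.3$. Next we give the strength of the instability for short perturbations. Put
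\[
\nu=\frac{\sqrt{17}-1}{2},\qquad
I_0=\int_0^\infty\sech^{2\nu}X\,dX=\frac{\sqrt\pi\,\Gamma(\nu)}{2\,\Gamma(\nu+\frac12)}.
\]

\begin{theorem}\label{t2}
As $\rho\to\infty$, the two unstable eigenvalues of parity $j$ satisfy
\[
\Re\Omega=\pm\big[\rho^2-1+(\nu-j)^2\big]+O(\rho^{-1}),\qquad
\Im\Omega\sim C_j\,(\sqrt2\rho)^{\sqrt{17}}\,e^{-\sqrt2\pi\rho},
\]
where
\[
C_0=\frac{17\pi^2\,4^{\nu-4}}{I_0^3\,\Gamma(\nu-2)^2}\approx0.97,\qquad
C_1=(\sqrt{17}-3)\,C_0\approx1.09.
\]
\end{theorem}

The real part, the exponential and the power of $\rho$ are those of \cite{P14}. The prefactors in Proposition~2 of that paper correspond to about $6.2$ and $12.5$ in our notation. They come from the leading term of Fermi's golden rule, and an algebraically small bound on the remainder does not control an exponentially small quantity. Our proof extracts the exponentially small factor from an exact identity.

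We now return to the nonlinear equation. A perturbation that repeats along the beam with lateral period $W$ has period $2\pi/\rho_1$ in $Y$, where
\begin{equation}\label{rho1}
\rho_1=\frac{2\pi}{k^2aW\sqrt{1-2\tan^2\vartheta}}.
\end{equation}
By Theorems \ref{t1} and \ref{t2}, $\sigma_*=\max_{n\ge1}\sigma(n\rho_1)$ is attained and positive. We measure perturbations in the Sobolev space $H^2$ over one period. Consider all solutions of \eqref{nls} that are within $\varepsilon$ of the beam at $x=0$. The \emph{coherence length} $x_\delta(\varepsilon)$ is the infimum of the distances $x>0$ at which one of them differs by at least $\delta$ from every $Y$-independent field. A shift or a change of amplitude of the beam therefore does not count as loss of coherence.

\begin{theorem}\label{t3}
For every $|\vartheta|<\vartheta_c$ and every $W>0$ there is $\delta_0>0$ such that, for $0<\delta\le\delta_0$,
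\begin{equation}\label{length}
x_\delta(\varepsilon)\sim\frac{2}{k^3a^2\sigma_*}\,\ln\frac1\varepsilon\qquad(\varepsilon\to0).
\end{equation}
Moreover, \eqref{nls} has an exact solution on $Z\le0$ that is localized across the beam, is periodic and nonconstant along it, and converges to the slanted soliton like $e^{\sigma_*Z}$ as $Z\to-\infty$.
\end{theorem}

\section*{Discussion}

Within the NLSE, no angle and no lateral period makes a soliton beam stable. Slanting can nevertheless prolong its life greatly. For large $\rho_1$, Theorem \ref{t2} shows that the coefficient of $\ln(1/\varepsilon)$ in \eqref{length} is asymptotic to
\[
\frac{2}{C_1k^3a^2}\,(\sqrt2\rho_1)^{-\sqrt{17}}
\exp\left(\frac{2\sqrt2\,\pi^2}{k^2aW\sqrt{1-2\tan^2\vartheta}}\right),
\]
and that snaking is the faster mode of decay.

These results are consistent with the observations of \cite{C19}. The linearized equation gives $\partial_Z\|w\|_{L^2}\le2\|w\|_{L^2}$. For $a=0.02$~m and $ak=0.1$, a distance of 32~m corresponds to $Z=0.8$, so linear perturbations grow by less than a factor of five. Testing \eqref{length} would require steeper waves or a longer fetch.

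Periodicity along the beam is an idealization of a basin. Also, the unstable modes leave the narrow band described by the NLSE when $\rho$ is very large or $\vartheta$ is very close to $\vartheta_c$, so higher-order models are needed for water waves in those limits. Our theorems concern solitons. Breather beams sit on a plane wave whose growth rate does not decay with $\rho$ \cite{AC21}, so a similar suppression should not be expected for them. Finally, Theorems \ref{t1} and \ref{t2} apply to any system with the eigenvalue problem \eqref{H}, including planar waveguides with normal dispersion and the optical couplers of \cite{ABSK12}.

\section*{Methods}

\paragraph{Beam coordinates.}
As in \cite{C19}, the envelope satisfies
\[
i\Big(\psi_x+\frac{\psi_t}{c_g}\Big)-\frac{\lambda}{c_g^3}\psi_{tt}+\frac{2\lambda}{c_g}\psi_{yy}-\frac{\gamma}{c_g}|\psi|^2\psi=0,
\]
where $\omega$ is the carrier frequency, $c_g=\omega/(2k)$, $\lambda=\omega/(8k^2)$ and $\gamma=\omega k^2/2$. Let $r=c_gt-x$, $m=\sqrt{1-3\sin^2\vartheta}$, $\psi=a\bar q$ and
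\[
X=\frac{\sqrt2k^2a}{m}(r\cos\vartheta-y\sin\vartheta),\qquad
Y=\frac{k^2a}{m}(y\cos\vartheta-2r\sin\vartheta).
\]
This is the familiar hyperbolic rotation behind the oblique solutions of \cite{SY78}. It gives $\partial_r^2-2\partial_y^2=2k^4a^2(\partial_X^2-\partial_Y^2)$ and hence \eqref{nls}. Increasing $y$ by $W$ at fixed $X$ and $Z$ increases $Y$ by $k^2aWm/\cos\vartheta$, which gives \eqref{rho1}.

\paragraph{The Evans function.}
The eigenvalue problem reads
\begin{equation}\label{ode}
\mathcal Ef:=f''+sBf-\Delta f=0,\qquad \Delta=\diag(\alpha^2,\beta^2),
\end{equation}
with $\alpha^2=1-\rho^2-\Omega$ and $\beta^2=1-\rho^2+\Omega$. For $\Im\Omega>0$ we take $\Re\alpha,\Re\beta>0$, so that $\Im\alpha<0<\Im\beta$, and we extend to real $\Omega$ by continuity. Parity $j$ means $b_jf=0$, where $b_0f=f'(0)$ and $b_1f=f(0)$.

For $\Re\alpha,\Re\beta\ge0$ there are solutions $F_1=e^{-\alpha X}(e_1+o(1))$ and $F_2=e^{-\beta X}(e_2+o(1))$ as $X\to\infty$. The only freedom is to add a multiple of the faster decaying one to the other. Hence
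\[
D_j(\alpha,\beta)=\det[\,b_jF_1,\ b_jF_2\,]
\]
is well defined. The product $e^{(\alpha+\beta)X}(F_1,F_1')\wedge(F_2,F_2')$ solves a Volterra equation with free exponents $0,2\alpha,2\beta,\alpha+\beta,2(\alpha+\beta)$ and a potential of size $e^{-2X}$. Therefore $D_j$ extends analytically to $\Re\alpha,\Re\beta>-\frac12$. It is symmetric in $\alpha,\beta$ and real for real arguments. Its zeros in $\Im\Omega>0$ are the unstable eigenvalues of parity $j$, and their orders are the algebraic multiplicities, as is standard for Evans functions \cite{AGJ90}.

For $\Re\zeta>0$ the kernel of $(-\partial_X^2+\zeta^2)^{-1}$ is bounded by $1/(2|\zeta|)$. Since $\int s\,dX=2$,
\begin{equation}\label{HS}
\big\|\sqrt s\,(-\partial_X^2+\zeta^2)^{-1}\sqrt s\,\big\|\le1/|\zeta|.
\end{equation}
As $\|B\|=6$, every unstable eigenvalue obeys
\begin{equation}\label{apriori}
\min(|\alpha|,|\beta|)\le6,\qquad\text{and so}\qquad|\Omega|\le|1-\rho^2|+36.
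\end{equation}

We denote by $y_c(X;\alpha)\sim e^{-\alpha X}$ the Jost solution of $y''+csy=\alpha^2y$. For the two eigenvalues of $B$ it is elementary:
\[
y_2=e^{-\alpha X}\frac{\alpha+\tanh X}{\alpha+1},\qquad
y_6=e^{-\alpha X}\frac{\alpha^2-1+3\alpha\tanh X+3\tanh^2X}{(\alpha+1)(\alpha+2)}.
\]
In particular,
\begin{equation}\label{values}
b_0y_2=1-\alpha,\quad b_0y_6=\frac{\alpha(2-\alpha)}{\alpha+1},\quad
b_1y_2=\frac{\alpha}{\alpha+1},\quad b_1y_6=\frac{\alpha-1}{\alpha+2}.
\end{equation}

By \eqref{apriori}, the count $N_j$ can change only when $D_j$ has a real zero. The next two lemmas treat the cases where one or both components of $f$ can radiate.

\paragraph{An exact determinant.}
Fix $j$ and put $\varphi_p=\tanh^jX\,\sech^pX$. Then
\[
\varphi_p''=p^2\varphi_p-(p+j)(p+j+1)\varphi_{p+2}.
\]
Let $\Re\alpha\ge0$, $p_n=\alpha+2n$ and $P_n=(p_n+j)(p_n+j+1)$, and suppose that $p_n^2\ne\beta^2$ for all $n\ge1$. For $l=1,2$ define
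\[
G_l=\sum_{n\ge0}c_n\varphi_{p_n},\qquad c_0=e_l,\qquad c_{n+1}=M_nc_n,\qquad
M_n=(p_{n+1}^2-\Delta)^{-1}(P_n-B).
\]
Since $M_n\to1$, the series converge for $X>0$. Termwise differentiation gives
\begin{equation}\label{EG}
\mathcal EG_1=0,\qquad \mathcal EG_2=(\alpha^2-\beta^2)\varphi_\alpha e_2.
\end{equation}
Both functions thus extend smoothly to $X=0$, and we may take $F_1=2^{-\alpha}G_1$. Reading a radiation amplitude from the late terms of a series is a familiar idea in exponential asymptotics \cite{PRG88}. Here it yields an exact formula.

\begin{lemma}\label{l1}
We have
\begin{equation}\label{det}
\det[\,b_jG_1,\ b_jG_2\,]=
\frac{4^\alpha\,\Gamma(\alpha+1)\,\Gamma\big(1+\frac{\alpha+\beta}2\big)\,\Gamma\big(1+\frac{\alpha-\beta}2\big)}
{\Gamma(\alpha+j-2)\,\Gamma(\alpha+j+2)}.
\end{equation}
If $\alpha\ge0$ and $\beta^2\le0$, then $b_jF_1\ne0$.
\end{lemma}

\begin{proof}
We have $M_n=1+(j-\frac32)/n+O(n^{-2})$. Hence $n^{3/2-j}M_{n-1}\cdots M_0$ converges to a matrix $M$. Far tails of the normalized product are invertible, so $Mc_0=0$ only if some $c_n$ vanishes. Now use $\sum_{n\ge1} n^{-1/2}s^n\sim\sqrt{\pi/(1-s)}=\sqrt\pi/\tanh X$ as $X\downarrow0$. Applied to the differentiated series for $j=0$, and to the series itself for $j=1$, this gives
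\[
b_jG_l=(-2)^{1-j}\sqrt\pi\,Me_l .
\]
With $d=\alpha+j$, we have $\det(P_n-B)=(P_n-2)(P_n-6)$ and therefore
\[
\det M_n=\frac{(n+\frac{d-2}2)(n+\frac{d-1}2)(n+\frac{d+2}2)(n+\frac{d+3}2)}
{(n+1)(n+1+\alpha)(n+1+\frac{\alpha+\beta}2)(n+1+\frac{\alpha-\beta}2)}.
\]
Euler's product formula gives
\[
\det M=\frac{\Gamma(\alpha+1)\,\Gamma(1+\frac{\alpha+\beta}2)\,\Gamma(1+\frac{\alpha-\beta}2)}
{\Gamma(\frac{d-2}2)\Gamma(\frac{d-1}2)\Gamma(\frac{d+2}2)\Gamma(\frac{d+3}2)}.
\]
By the duplication formula, the denominator is $4^{1-d}\pi\,\Gamma(d-2)\Gamma(d+2)$. This proves \eqref{det}.

Now let $\alpha\ge0$, $\beta^2\le0$ and $c_0=e_1$. Then $c_1\neq0$, because the second component of $(P_0-B)e_1$ is $-2$. For $n\ge1$, the matrix $M_n$ is singular only if $n=1$ and $\alpha=j=0$. In that case its kernel is spanned by $(1,1)^T$, and $c_1=-(1,\,2/(4-\beta^2))^T$ does not lie in it. So no $c_n$ vanishes.
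\end{proof}

\paragraph{A bound on the scattering phases.}
When both components radiate, a real zero of $D_j$ describes a wave that arrives in one component and leaves entirely in the other. We exclude this using the classical monotonicity of scattering phases in the potential \cite{K78}, which we derive in the form needed.

\begin{lemma}\label{l2}
For all $\xi_1,\xi_2>0$ we have $D_j(-i\xi_1,i\xi_2)\ne0$.
\end{lemma}

\begin{proof}
Let $K=\diag(\xi_1,\xi_2)$ and let $V$ be a constant real symmetric matrix. The solutions of $f''+sVf+K^2f=0$ with $b_jf=0$ form a two-dimensional space, and
\[
f=K^{-1/2}\big(e^{iKX}c_++e^{-iKX}c_-\big)+o(1)\qquad(X\to\infty).
\]
The flux $\Im(f^*f')$ is constant and vanishes at $X=0$, so $|c_+|=|c_-|$. Thus $c_+=S(V)c_-$, where $S(V)$ is unitary and real analytic in $V$.

Vary $V$ along a path with $c_-$ fixed, and denote the derivative by a dot. Integrating $(f^*\dot f'-f'^*\dot f)'=-sf^*\dot Vf$ over $X>0$ gives
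\begin{equation}\label{mono}
c_-^*S^*\dot S\,c_-=\frac i2\int_0^\infty s\,f^*\dot Vf\,dX.
\end{equation}
Put $R(V)=S(2)^{-1}S(V)$, where a scalar argument means a multiple of the identity. Then $R^*\dot R=S^*\dot S$. Follow the straight segments from $V=2$ to $V=B$ and from $V=B$ to $V=6$. On both, $\dot V\ge0$. The eigenvalues of $R$ can be written $e^{i\theta_1},e^{i\theta_2}$ with continuous, piecewise analytic phases that start at $0$. By \eqref{mono}, these phases are nondecreasing.

We compute their final values. For scalar $V=c$, the matrix $S$ is diagonal with entries $-b_jy_c(\cdot\,;i\xi_l)/b_jy_c(\cdot\,;-i\xi_l)$. For either parity, \eqref{values} shows that $R(6)$ has entries
\[
\frac{\xi_l+2i}{\xi_l-2i}=e^{i\Theta(\xi_l)},\qquad \Theta(\xi)=2\arctan\frac2\xi\in(0,\pi).
\]
The phase gained by one entry along the scalar path $2\le c\le6$ is continuous in $\xi$, and by \eqref{mono} it tends to $0$ as $\xi\to\infty$. It therefore equals $\Theta(\xi)$, with no added multiple of $2\pi$. The gain in $\arg\det R$ is independent of the path, since the symmetric matrices form a simply connected space. So the final values of $\theta_1,\theta_2$ have sum $\Theta(\xi_1)+\Theta(\xi_2)$. They are also nonnegative and congruent modulo $2\pi$ to $\Theta(\xi_1),\Theta(\xi_2)$ in some order. Hence they equal these two numbers.

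It follows that $\theta_1,\theta_2\in[0,\pi)$ at $V=B$. The entry $R_{22}(B)$ is a convex combination of $e^{i\theta_1}$ and $e^{i\theta_2}$, so it is nonzero. Since $S(2)$ is diagonal, $S_{22}(B)\ne0$. But a zero of $D_j(-i\xi_1,i\xi_2)$ would give a nonzero solution with $c_-\in\mathbb Ce_2$ and $c_+\in\mathbb Ce_1$, which requires $S_{22}(B)=0$.
\end{proof}

\paragraph{Proof of Theorem \ref{t1}.}
\emph{Step 1: the real axis.} In the continuous spectrum we may assume $\beta^2\le0$, after interchanging the components if necessary. A nonzero solution is then square integrable at $+\infty$ only if $\alpha>0$ and it is a multiple of $F_1$. Eigenfunctions can be chosen even or odd, so Lemma \ref{l1} excludes embedded eigenvalues.

Next we show that
\begin{equation}\label{nozero}
D_j\neq0\quad\text{for real $\Omega$ and $\rho\ge1$, unless $(\rho,\Omega)=(1,0)$.}
\end{equation}
Here $\alpha^2+\beta^2\le0$. If both squares are negative, Lemma \ref{l2} applies. Otherwise we may assume $\alpha^2\ge0>\beta^2$. Suppose that $f=A_1F_1+A_2F_2$ has parity $j$. Its flux is constant, vanishes at $X=0$, and tends to $-|A_2|^2\Im\beta$ at infinity. So $A_2=0$, and then $A_1=0$ by Lemma \ref{l1}. This proves \eqref{nozero}. By \eqref{apriori}, \eqref{nozero} and the argument principle, $N_j$ is constant on $\rho>1$.

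\emph{Step 2: the range $0<\rho<1$.} Here we use index theory, as in \cite{DPC06}. If $L-\rho^2$ is invertible and its negative spectrum in parity $j$ consists of $n_j$ eigenvalues, the Hamiltonian index theorem \cite[Theorem 2.3]{LZ22} states that
\begin{equation}\label{index}
N_j+2\ell_j=n_j .
\end{equation}
Here $\ell_j$ is the sum, over eigenvalues $\Omega>0$ of parity $j$, of the largest dimension of a subspace of the generalized eigenspace on which $\langle(L-\rho^2)f,f\rangle\le0$.

On $u+v$ and $u-v$, the operator $L$ acts as $L_+=-\partial_X^2+1-6s$ and $L_-=-\partial_X^2+1-2s$. Below $1$, the spectrum of $L_+$ consists of $-3$ (even) and $0$ (odd), and that of $L_-$ consists of $0$ (even). Thus $n_1=1$ and $n_0=2$, which gives $N_1=1$ and $N_0\in\{0,2\}$.

To find $N_0$, consider $L-\Omega\Sigma$ on even functions for $0\le\Omega\le1$. Its essential spectrum starts at $1-\Omega$. It has at most two eigenvalues below that value, because it is bounded below by two copies of $L_+-\Omega$. The test function $g_1=(s,s)^T$ shows that the first is at most $-3$. Let $\mu(\Omega)$ be the second min--max value. It is continuous, with $\mu(0)=0$ and $\mu(\Omega)\le1-\Omega$.

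The last inequality is strict for $\Omega<1$. Indeed, $g_2=(1-s,-s)^T$ solves $(L-\Sigma)g_2=0$, and
\[
L-\Omega\Sigma-(1-\Omega)=L-\Sigma-2(1-\Omega)\diag(0,1).
\]
Let $\chi$ be a smooth even cutoff equal to $1$ near $0$. As $n\to\infty$, the quadratic form of this operator on $A_1g_1+A_2\chi(X/n)g_2$ tends to
\[
-3|A_1|^2\|g_1\|^2-2(1-\Omega)|A_1-A_2|^2\|s\|^2,
\]
which is negative definite. So $\mu(\Omega)$ is a simple isolated eigenvalue for $0\le\Omega<1$. Second-order perturbation theory and the identity $L_+(X\sech X)'=-2\sech X$ give $\mu=\Omega^2/4+O(\Omega^3)$. Hence
\[
\rho_*^2:=\max_{0\le\Omega\le1}\mu(\Omega)\in(0,1).
\]

As there are no embedded eigenvalues, the positive even eigenvalues of $H_\rho$ are exactly the roots of $\mu(\Omega)=\rho^2$. For $\rho_*<\rho<1$ there are none, so $N_0=2$. For $\rho\le\rho_*$, the smallest root has $\mu'\ge0$. Its eigenfunction satisfies
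\[
\langle(L-\rho^2)f,f\rangle=\Omega\langle\Sigma f,f\rangle=-\Omega\mu'(\Omega)\|f\|^2\le0,
\]
so $\ell_0\ge1$ and $N_0=0$.

\emph{Step 3: crossing $\rho=1$.} By \eqref{nozero}, only zeros near $\Omega=0$ can change the count. This is the bifurcation found in \cite{DPC06}. Put $z_\pm=(\alpha\pm\beta)/2$, so that
\[
z_+^2+z_-^2=1-\rho^2,\qquad \Omega=-2z_+z_-.
\]
By symmetry, $D_j$ is analytic in $(z_+,z_-^2)$ near the origin. When $\beta=\pm\alpha$, equation \eqref{ode} decouples in $u\pm v$, and
\[
D_j=\tfrac12\big[b_jy_6(\cdot\,;\alpha)\,b_jy_2(\cdot\,;\beta)+b_jy_2(\cdot\,;\alpha)\,b_jy_6(\cdot\,;\beta)\big].
\]
From \eqref{values} we get $D_0(\alpha,\alpha)=2\alpha+O(\alpha^2)$ and $D_1(\alpha,\alpha)=-\alpha/2+O(\alpha^2)$, while $D_0(\alpha,-\alpha)=-\alpha^2$ and $D_1(\alpha,-\alpha)=-\alpha^2/(4-\alpha^2)$. Up to terms of second order in $(z_+,z_-^2)$, therefore,
\[
D_0=2z_+-z_-^2+\cdots,\qquad D_1=-\tfrac12z_+-\tfrac14z_-^2+\cdots.
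\]
Substitute $z_-^2=1-\rho^2-z_+^2$. The implicit function theorem gives exactly one small root, which is real and simple:
\[
z_+=\tfrac12(-1)^j(1-\rho^2)+O\big((1-\rho^2)^2\big).
\]
For $\rho\le1$, $z_-$ is real, so $\Omega$ is real and no unstable eigenvalue lies near $0$. For $\rho>1$, $z_-$ is imaginary and $\Re\alpha=\Re\beta=z_+$, which is positive only for $j=1$. Exactly one sign of $z_-$ then gives $\Im\Omega>0$. This zero is simple in $\Omega$, because $dz_+/d\Omega=z_-/(2\alpha\beta)\ne0$. So $(N_0,N_1)$ equals $(2,1)$ at $\rho=1$ and $(2,2)$ just above it. Step 1 completes the proof. \qed

\paragraph{Proof of Theorem \ref{t2}.}
The map $(\Omega,u,v)\mapsto(-\bar\Omega,\bar v,\bar u)$ preserves the problem, so we take an unstable eigenvalue with $\Re\Omega\le0$. For large $\rho$, \eqref{apriori} gives $|\alpha|\le6$. Since $\beta^2=2(1-\rho^2)-\alpha^2$,
\[
\kappa:=\Im\beta=\sqrt2\rho+O(\rho^{-1}),\qquad \Re\beta=\frac{\Im\Omega}{2\kappa}.
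\]

\emph{Step 1: location.} Let $h=-\partial_X^2-4s$. Since $\nu(\nu+1)=4$, its ground state is $\sech^\nu X$ and $h\ge-\nu^2$. The second equation of \eqref{ode} and the bound \eqref{HS} give $\|\sqrt s\,v\|=O(\kappa^{-1})\|\sqrt s\,u\|$. Pairing the first equation, $(h+\alpha^2)u=2sv$, with $u$ then gives $\Im\Omega=O(\kappa^{-1})$ and $\Re\alpha\le\nu+o(1)<8/5$.

Normalize $\|u\|_\infty=1$. The kernel bound gives $\|v\|_\infty=O(\kappa^{-1})$. The Volterra equation from $+\infty$ converges uniformly for $\Re\alpha<8/5$. It gives $u=cy_4(\cdot\,;\alpha)+O(\kappa^{-1})$ in $C^1[0,\infty)$, so $c$ is bounded away from $0$ and $b_jy_4=O(\kappa^{-1})$. The scalar version of the product in Lemma \ref{l1} yields
\[
b_jy_4=\frac{(-2)^{1-j}\sqrt\pi\;2^{-\alpha}\,\Gamma(\alpha+1)}{\Gamma\big(\frac{\alpha+j-\nu}2\big)\,\Gamma\big(\frac{\alpha+j+\nu+1}2\big)}.
\]
Its only zero in $\Re\alpha\ge0$ is the simple zero $\nu-j$. Thus $\alpha=\nu-j+O(\kappa^{-1})$. This gives the stated $\Re\Omega$ and shows that $\Re\alpha>\frac12$.

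Write $\varphi=\varphi_{\nu-j}$, $I_j=\int_0^\infty\varphi^2dX$ and $J_j=\int_0^\infty s\varphi^2dX$. These are beta integrals, and
\begin{equation}\label{beta}
I_1=\frac{I_0}{\sqrt{17}-3},\qquad J_0=\frac{2\nu I_0}{\sqrt{17}},\qquad J_1=\frac{I_0}{\sqrt{17}}.
\end{equation}

\emph{Step 2: boundary values.} If $Q=O(e^{-2X})$, the equation $\mathcal Eg=Q$ has exactly one solution that is $O(e^{-2X})$. It solves
\[
g(X)=\int_0^\infty\diag\Big(\frac{\sinh\alpha\tau}{\alpha},\frac{\sinh\beta\tau}{\beta}\Big)(Q-sBg)(X+\tau)\,d\tau .
\]
Iteration gives, uniformly for large $\rho$ and $X\ge0$,
\begin{equation}\label{volt}
|g|+|g'|+\kappa|g^{(2)}|=O(e^{-2X}),
\end{equation}
where $g=(g^{(1)},g^{(2)})^T$. We apply this to $g=F_2-e^{-\beta X}e_2$, which fixes the choice of $F_2$, and obtain
\[
b_jF_2=\big(O(1),\ (-\beta)^{1-j}(1+o(1))\big)^T.
\]
By \eqref{EG}, it also applies to $g=G_l-\varphi_\alpha e_l$, with $Q=s\varphi_\alpha(P_0-B)e_l$.

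For $l=1$, we have $P_0-4=O(\kappa^{-1})$. The source in the equation for $g^{(1)}$ is then $O(\kappa^{-1}e^{-2X})$, so
\begin{equation}\label{G1}
G_1=\varphi_\alpha e_1+O(\kappa^{-1}e^{-2X}).
\end{equation}
For $l=2$, we have $(h+\alpha^2)g^{(1)}=2s\varphi_\alpha+2sg^{(2)}$. Multiply by $\varphi$ and integrate over $X>0$, using $h\varphi=-(\nu-j)^2\varphi$, $b_j\varphi=0$ and $b_{1-j}\varphi=1$. Together with \eqref{volt}, this gives
\[
b_jG_2=\big((-1)^j\,2J_j+o(1),\ O(\kappa^{-j})\big)^T .
\]
Consequently $|\det[b_jF_2,b_jG_2]|\sim2J_j\kappa^{1-j}$.

\emph{Step 3: radiation.} Since $b_jF_2\neq0$, the eigenfunction can be rescaled to $f=G_1+AF_2$ on $X\ge0$. The condition $b_jf=0$ gives the exact relation
\[
A=-\frac{\det[b_jG_1,b_jG_2]}{\det[b_jF_2,b_jG_2]} .
\]
By Stirling's formula and Step 1,
\[
\Big|\Gamma\Big(1+\frac{\alpha+\beta}2\Big)\Gamma\Big(1+\frac{\alpha-\beta}2\Big)\Big|\sim2\pi\Big(\frac\kappa2\Big)^{1+\nu-j}e^{-\pi\kappa/2}.
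\]
Using \eqref{det}, \eqref{beta} and $\Gamma(\nu+2)=4\Gamma(\nu)$, we find for both parities
\begin{equation}\label{A}
|A|\sim\frac{\sqrt{17}\,\pi\,2^{\nu-4}}{I_0\,|\Gamma(\nu-2)|}\,\kappa^\nu e^{-\pi\kappa/2}.
\end{equation}

Finally, \eqref{ode} implies $(\Im f^*f')'=-\Im\Omega\,(|u|^2-|v|^2)$. Integrate this over $0\le X\le4\kappa$. At $X=4\kappa$, both $G_1$ and $G_1'$ are $O(e^{-2\kappa})=o(|A|)$, and $|e^{-\beta X}|\to1$. The flux there is therefore $-\kappa|A|^2(1+o(1))$. By \eqref{G1} and \eqref{A}, the integral of $|u|^2-|v|^2$ tends to $I_j$. Hence $\Im\Omega\sim\kappa|A|^2/I_j$. This is the stated formula, because $2\nu+1=\sqrt{17}$. \qed

\paragraph{Proof of Theorem \ref{t3}.}
The passage from linear to nonlinear instability follows a standard pattern; see \cite{RT09} for the elliptic NLSE. Here infinitely many harmonics are unstable, so we need a growth bound that is uniform over all of them.

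The perturbation obeys $w_Z=\mathcal Aw+\mathcal N(w)$, where
\[
\mathcal Aw=i(w_{XX}-w_{YY}-w+4sw+2s\bar w).
\]
Since $H^2$ is an algebra, the problem is locally well posed, $\mathcal N(0)=0$, and
\[
\|\mathcal N(w)-\mathcal N(\tilde w)\|\le C(\|w\|+\|\tilde w\|)\|w-\tilde w\|
\]
on the unit ball of $H^2$. We claim that for every $\eta>0$,
\begin{equation}\label{semi}
\|e^{Z\mathcal A}\|_{H^2\to H^2}\le C_\eta\,e^{(\sigma_*+\eta)Z},\qquad Z\ge0.
\end{equation}

A Fourier series in $Y$ turns $\mathcal A$, acting on $(w,\bar w)$, into the direct sum of the operators $-iH_{n\rho_1}$, $n\in\mathbb Z$. The spectrum of $H_0$ is real \cite{W85}. So no $H_{n\rho_1}$ has spectrum in $\Im\Omega\ge\sigma_*+\eta$, and the resolvents are bounded on compact sets of $(n,\Omega)$ in that region. Outside a large compact set, $|\alpha|$ or $|\beta|$ is large; by symmetry, suppose it is $|\beta|$. The resolvent equation has the form
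\[
(h+\alpha^2)u-2sv=Q_1,\qquad (h+\beta^2)v-2su=Q_2 .
\]
As $h$ is self-adjoint, $(h+\alpha^2)^{-1}$ and $(h+\beta^2)^{-1}$ have norm at most $1/\Im\Omega$. By \eqref{HS} and a Neumann series, $\|s(h+\beta^2)^{-1}s\|\le1/(|\beta|-4)$. Eliminating $v$ therefore bounds the resolvent uniformly.

The Gearhart--Pr\"uss theorem \cite{Pr84} states that a $C_0$-semigroup on a Hilbert space is $O(e^{cZ})$ if the resolvent of its generator exists and is uniformly bounded on $\Re z\ge c$. This proves \eqref{semi} in $L^2$. Derivatives in $Y$ commute with $\mathcal A$. Derivatives in $X$ solve the same linear equation, forced by derivatives of lower order. Duhamel's formula then gives the $H^2$ bound with an extra factor $(1+Z)^2$, which is absorbed because $\eta$ is arbitrary.

\emph{Lower bound.} By \eqref{semi}, Duhamel's formula and continuity, there is $c_\eta>0$ such that $\|w(0)\|\le\varepsilon$ implies $\|w(Z)\|\le2C_\eta\varepsilon e^{(\sigma_*+\eta)Z}$ for as long as the right side is below $c_\eta$. Coherence therefore lasts at least until
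\[
Z=\frac{\ln(1/\varepsilon)}{\sigma_*+\eta}-O(1),
\]
for every fixed $\eta>0$ and $\delta>0$.

\emph{Upper bound.} Let $w_1$ be a mode \eqref{mode} with $\rho=n\rho_1$, $n\ge1$, and $\Im\Omega=\sigma_*$. It has zero mean in $Y$, and we normalize it so that $\|w_1(Z)\|=e^{\sigma_*Z}$. Take $\eta<\sigma_*$ in \eqref{semi}. For small $\delta_0$, the map
\[
w\mapsto2\delta_0w_1(Z)+\int_{-\infty}^Ze^{(Z-Z')\mathcal A}\mathcal N(w(Z'))\,dZ'
\]
is a contraction on the ball $\sup_{Z\le0}e^{-\sigma_*Z}\|w(Z)\|\le4\delta_0$. Its fixed point,
\[
w=2\delta_0w_1+O(\delta_0^2e^{2\sigma_*Z}),
\]
is the exact solution stated in the theorem. At $Z=0$, its distance from the $Y$-independent fields is at least $\delta_0$. At $Z=-\sigma_*^{-1}\ln(4\delta_0/\varepsilon)$, its norm is at most $\varepsilon$. Starting from this value of $w$, coherence is lost within a distance $\sigma_*^{-1}\ln(4\delta_0/\varepsilon)$ in $Z$. The two bounds and $x=2Z/(k^3a^2)$ give \eqref{length}. \qed

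\end{document}
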